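\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\add}{\opname{add}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\soc}{\opname{soc}}
\newcommand{\ind}{\opname{ind}}
\newcommand{\diag}{\opname{diag}}
\newcommand{\Br}{\opname{Br}}
\newcommand{\Gal}{\opname{Gal}}
\newcommand{\ten}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}

\begin{document}

\title[Endomorphism algebras of simple-minded collections]{Endomorphism algebras of simple-minded collections via virtual bimodules}
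\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Su and Yang asked whether all simple-minded collections in a triangulated category have the same endomorphism algebras. Assuming that these algebras are finite-dimensional, we prove this at each prime separately, and we prove it outright in a range of cases, including elementary collections and all finite, real closed or separably closed ground fields. The general case is left open.
\end{abstract}

\maketitle

\section{Introduction}

A simple-minded collection in a triangulated category plays the role of the set of simple modules over an algebra (\cite{Rickard02,AlNofayee09,KoenigYang14}). The endomorphism algebras of its members are division algebras, and one would like to know whether they depend only on the category. For derived categories of finite-dimensional algebras, a positive answer would make the Morita class of $A/\rad A$ a derived invariant of $A$.

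Su and Yang raise this question in \cite[Section 4.1]{SuYang19}. It matters for their construction of silting objects, which applies to \emph{elementary} collections, that is, those whose endomorphism algebras all equal the ground field. In \cite[Section 5.2]{SuYang19} they state as a hypothesis that if one collection is elementary, then all are. Mutation preserves the endomorphism algebras (\cite[Remark 7.7]{KoenigYang14}, see also \cite{Asai26}), but two collections need not be connected by mutations.

We compare two collections directly. The category is not required to be algebraic or Hom-finite, and inseparable algebras are allowed. Write $\ind\Delta$ for the index of a division algebra $\Delta$, the square root of its dimension over its centre.

\begin{theorem}\label{t:main-1}
Let $\{X_1,\ldots,X_r\}$ and $\{Y_1,\ldots,Y_s\}$ be simple-minded collections in a triangulated $k$-category, with all $\End(X_i)$ finite-dimensional. Assume that there is a prime $p$ such that
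\begin{itemize}
\item[(H1)] the index of each $\End(X_i)$ is a power of $p$,
\item[(H2)] the centres of the $\End(X_i)$ embed into a finite normal extension $L$ of $k$, whose degree over some cyclic Galois subextension $k'/k$ is a power of $p$.
\end{itemize}
Then $r=s$, and after reordering $\End(X_i)\cong\End(Y_i)$ as $k$-algebras for all $i$.

The conditions \emph{(H1)} and \emph{(H2)} hold if $\{X_1,\ldots,X_r\}$ is elementary, and they hold automatically if $k$ is finite, real closed or separably closed.
\end{theorem}

Without (H1) and (H2) we obtain equality one prime at a time. A field is \emph{$p$-special} if all its finite extensions have degree a power of $p$. For a finite-dimensional $k$-algebra $D$ and a field extension $F/k$, put $D_F=(D\ten_kF)/\rad(D\ten_kF)$.

\begin{theorem}\label{t:main-2}
Let $\{X_1,\ldots,X_r\}$ and $\{Y_1,\ldots,Y_s\}$ be simple-minded collections in a triangulated $k$-category. Put $D_i=\End(X_i)$, $E_j=\End(Y_j)$, $D=\prod_iD_i$ and $E=\prod_jE_j$. Assume that $D$ is finite-dimensional. Then so is $E$, we have $r=s$, and the following hold.
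\begin{itemize}
\item[(a)] For each prime $p$ and each $p$-special field $F\supseteq k$, the $F$-algebras $D_F$ and $E_F$ are Morita equivalent.
\item[(b)] There are isomorphisms of abelian groups
\[
\bigoplus_i\Z/(\dim_kD_i)\cong\bigoplus_j\Z/(\dim_kE_j),\qquad
\bigoplus_i\Z/(\ind D_i)\cong\bigoplus_j\Z/(\ind E_j).
\]
\item[(c)] If all $D_i$ have centre $k$, then so do all $E_j$, and for each prime $p$ the $p$-primary parts of the classes $[D_i]\in\Br(k)$ agree with those of the $[E_j]$ up to reordering.
\end{itemize}
\end{theorem}

These results fall short of a complete answer to the question. The reordering in (c) may depend on $p$, and in Section~\ref{ss:limit} we describe a case with $r=2$ which our method cannot decide.

The idea of the proof is to count the composition factors of one collection with respect to the other while keeping track of the action of the endomorphism algebras. This refines the base change matrix between the two bases of the Grothendieck group to an invertible virtual bimodule.

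The closest earlier work is that of Tabuada and Van den Bergh \cite{TabuadaVandenBergh16}. For separable algebras an invertible virtual bimodule is the same as an isomorphism of noncommutative motives, and the passage from such an isomorphism to the conclusion of (c) is due to them. Our treatment of (H2) follows the idea of Conlon's theorem on permutation modules over groups with a normal $p$-subgroup and cyclic quotient \cite{Conlon68}. What we add is the construction of the virtual bimodule in an arbitrary triangulated category, and an argument which handles centres, Brauer classes and inseparability together.

Section~\ref{s:virtual} introduces virtual Morita equivalences. In Section~\ref{s:smc} we attach one to each pair of simple-minded collections. Section~\ref{s:rigidity} gives conditions under which virtually Morita equivalent algebras are isomorphic, and Section~\ref{s:main} contains the proofs of the two theorems.

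We fix a field $k$. Categories, functors and algebra homomorphisms are $k$-linear, and the ground field acts centrally on bimodules. The integer $1$ counts as a power of $p$.

\section{Virtual bimodules and virtual Morita equivalences}\label{s:virtual}

In this section we define virtual Morita equivalences and study their behaviour under field extensions.

\subsection{Virtual bimodules}
Let $R$ be a $k$-algebra and let $D$ be a semi-simple $k$-algebra. Denote by $G(R,D)$ the Grothendieck group of the category of $R$-$D$-bimodules of finite length over $D$. It is free on the classes of the simple objects. If $E$ is also semi-simple, then $\ten_E$ is exact in both variables and induces an associative product
\[
G(R,E)\times G(E,D)\longrightarrow G(R,D).
\]
We call $u\in G(E,D)$ a \emph{virtual Morita equivalence} if there is $v\in G(D,E)$ with $uv=[E]$ and $vu=[D]$. Morita equivalences are examples. So we may always replace $D$ and $E$ by \emph{basic} algebras, that is, by finite products of division algebras.

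Let $D=\prod_{i=1}^rD_i$ and $E=\prod_{j=1}^sE_j$ be basic. An $E$-$D$-bimodule $U$ is a direct sum of $E_j$-$D_i$-bimodules $U_{ji}$. Let $a(U)$ be the $s\times r$ matrix whose $(j,i)$-entry is the dimension of $U_{ji}$ over $D_i$. This assignment extends additively to $G(E,D)$ and takes products to matrix products. Hence, if $u$ is a virtual Morita equivalence, then $r=s$ and $a(u)\in GL_r(\Z)$.

\begin{lemma}\label{l:numerical}
Let $D$ and $E$ be basic, finite-dimensional and virtually Morita equivalent. Then the isomorphisms in Theorem~\ref{t:main-2} \emph{(b)} hold. In particular,
\[
\prod_i\dim_kD_i=\prod_j\dim_kE_j,\qquad \prod_i\ind D_i=\prod_j\ind E_j.
\]
\end{lemma}

\begin{proof}
Let $f$ be either $\dim_k$ or $\ind$. We claim that if $U$ is an $E_j$-$D_i$-bimodule of dimension $a$ over $D_i$, then $f(E_j)$ divides $af(D_i)$. For $f=\dim_k$ this holds because $U$ is free over $E_j$. For $f=\ind$, let $\bar k$ be an algebraic closure of $k$ and let $S$ be a simple left $D_i\ten_k\bar k$-module. Then $\dim_{\bar k}S=\ind D_i$, so $U\ten_{D_i}S$ is an $E_j\ten_k\bar k$-module of dimension $a\cdot\ind D_i$. Each of its composition factors has dimension $\ind E_j$, which proves the claim.

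Let $u\in G(E,D)$ have inverse $v$. By the claim, the matrix
\[
b=\diag(f(E_j))^{-1}\cdot a(u)\cdot\diag(f(D_i))
\]
is integral. Applying the claim to $v$ shows that $b^{-1}$ is integral too. So the two diagonal matrices have isomorphic cokernels.
\end{proof}

\subsection{Field extensions}

\begin{lemma}\label{l:base-change}
Let $D$ and $E$ be finite-dimensional and semi-simple, and let $F/k$ be a field extension. A virtual Morita equivalence $u\in G(E,D)$ induces a virtual Morita equivalence $u_F\in G(E_F,D_F)$ over $F$.
\end{lemma}

\begin{proof}
For an $E$-$D$-bimodule $U$, the space $U\ten_DD_F$ is an $(E\ten_kF)$-$D_F$-bimodule. Its composition factors are annihilated by the nilpotent ideal $\rad(E\ten_kF)$, so it defines a class $[U]_F\in G(E_F,D_F)$. As $D$ is semi-simple, this class is additive in $U$. Clearly $[D]_F=[D_F]$.

It remains to check compatibility with products. Let $V$ be a $D$-$E$-bimodule. The functor $V\ten_E?$ is exact, and for each composition factor $W$ of $U\ten_DD_F$ we have
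\[
V\ten_EW\cong(V\ten_EE_F)\ten_{E_F}W.
\]
Since $?\ten_{E_F}W$ is exact, the class of the right hand side is $[V]_F[W]$. Summing over $W$ gives $[V\ten_EU]_F=[V]_F[U]_F$.
\end{proof}

A semi-simple $F$-algebra is \emph{split} if it is a product of matrix algebras over $F$.

\begin{corollary}\label{c:centres}
Let $D$ and $E$ be finite-dimensional, semi-simple and virtually Morita equivalent.
\begin{itemize}
\item[(a)] For every extension $F/k$, the algebras $D_F$ and $E_F$ have the same number of simple factors, and one is split if and only if the other is.
\item[(b)] Let $L/k$ be a normal extension. If the centres of the simple factors of $D$ embed into $L$, then so do those of $E$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Apply Lemma~\ref{l:base-change}, pass to basic algebras and use Lemma~\ref{l:numerical}.

(b) The centres of the simple factors of $D_L$ are the composita of $L$ with the centres of the simple factors of $D$. As $L/k$ is normal, the condition on $D$ says that all of these composita equal $L$. So by Lemma~\ref{l:base-change} we may assume that $L=k$.

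Let $k^s$ be a separable closure of $k$. The algebras $D$ and $D_{k^s}$ have the same number of simple factors exactly when each simple factor of $D$ has a centre $Z$ which is purely inseparable over $k$. In that case $Z\ten_kk^s$ is a field of degree $[Z:k]$ over $k^s$. Moreover, $k^s$ splits every central simple $k$-algebra. Hence all these centres equal $k$ if and only if $D_{k^s}$ is split and has as many simple factors as $D$. By (a), this condition passes to $E$.
\end{proof}

\section{Simple-minded collections and objects with operators}\label{s:smc}

In this section we show that the endomorphism algebras of any two simple-minded collections are virtually Morita equivalent. Here they need not be finite-dimensional.

\subsection{Simple-minded collections}
Let $\cc$ be a triangulated $k$-category with suspension $\Sigma$. Objects $X_1,\ldots,X_r$ form a \emph{simple-minded collection} if
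\begin{itemize}
\item[-] each $\End(X_i)$ is a division algebra, and $\Hom(X_i,X_j)=0$ for $i\neq j$,
\item[-] $\Hom(X_i,\Sigma^nX_j)=0$ for all $i,j$ and all $n<0$,
\item[-] $\thick(X_1,\ldots,X_r)=\cc$.
\end{itemize}
Put $X=\bigoplus_iX_i$ and $D=\End(X)$. We use the following standard fact: \emph{the extension closure $\ca_X$ of the $X_i$ is the heart of a bounded $t$-structure on $\cc$, and it is a length category whose simple objects are the $X_i$}. See \cite{AlNofayee09,KoenigYang14}. (The triangulated subcategory generated by the $X_i$ is already thick, because a triangulated category with a bounded $t$-structure is idempotent complete \cite{LeChen07}.) Write $H^n_X\colon\cc\to\ca_X$ for the cohomology functors.

\subsection{Objects with operators}
Let $R$ be a $k$-algebra. An \emph{$R$-object} is an object $M$ of $\cc$ together with a homomorphism $R\to\End(M)$. A morphism of $R$-objects is a morphism in $\cc$ commuting with the actions. For $n\in\Z$ and $t\geq1$, consider the additive functor
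\[
\Phi_{n,t}(M)=\Hom\bigl(X,\ \soc^tH^n_X(M)/\soc^{t-1}H^n_X(M)\bigr)
\]
from $\cc$ to right $D$-modules of finite length, where $\soc^t$ denotes the socle series in $\ca_X$. For a given $M$, almost all $\Phi_{n,t}(M)$ vanish. If $M$ is an $R$-object, they are $R$-$D$-bimodules, and we put
\[
\chi_X(M)=\sum_{n,t}(-1)^n[\Phi_{n,t}(M)]\in G(R,D).
\]

\begin{lemma}\label{l:additive}
Let $M'\to M\to M''\to\Sigma M'$ be a triangle in which all three maps are morphisms of $R$-objects. Then $\chi_X(M)=\chi_X(M')+\chi_X(M'')$.
\end{lemma}

\begin{proof}
The $R$-objects lying in $\ca_X$ form a length category $\ca_X^R$. The socle of an object is stable under all endomorphisms, so the simple objects of $\ca_X^R$ lie in $\add(X)$. The functor $\Hom(X,?)$ identifies the $R$-objects in $\add(X)$ with the $R$-$D$-bimodules of finite length over $D$. By the Jordan--H\"older theorem it induces an isomorphism $K_0(\ca_X^R)\cong G(R,D)$. Under this isomorphism $\chi_X(M)$ corresponds to $\sum_n(-1)^n[H^n_X(M)]$. The long exact cohomology sequence of the triangle is an exact sequence in $\ca_X^R$, and the assertion follows.
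\end{proof}

\subsection{Change of collection}
Let $\{Y_1,\ldots,Y_s\}$ be a second simple-minded collection in $\cc$. Put $Y=\bigoplus_jY_j$ and $E=\End(Y)$. Then $Y$ is an $E$-object and $X$ is a $D$-object.

\begin{proposition}\label{p:chain-rule}
For every $R$-object $M$ we have
\begin{equation}\label{e:chain-rule}
\chi_X(M)=\chi_Y(M)\,\chi_X(Y).
\end{equation}
Consequently, $\chi_X(Y)\in G(E,D)$ is a virtual Morita equivalence with inverse $\chi_Y(X)$.
\end{proposition}

\begin{proof}
Both sides of \eqref{e:chain-rule} change sign under $\Sigma$, and they are additive in the sense of Lemma~\ref{l:additive}. The truncation triangles of the $t$-structure with heart $\ca_Y$ are functorial, including their connecting morphisms. So we may assume that $M\in\ca_Y$.

Next let $0\to M'\to M\to M''\to0$ be exact in $\ca_Y^R$, and complete it to a triangle with connecting morphism $\delta$. Let $x\in R$. The actions of $x$ on $M'$ and $M$ extend to an endomorphism of the triangle. Its component on $M''$ is the action of $x$, because $M\to M''$ is an epimorphism in $\ca_Y$. Hence $\delta$ commutes with $x$, and Lemma~\ref{l:additive} applies to this triangle. Using the socle series in $\ca_Y$, we reduce to the case $M\in\add(Y)$.

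In this case $\chi_Y(M)=[\Hom(Y,M)]$. The evaluation map
\[
\Hom(Y,M)\ten_E\Phi_{n,t}(Y)\longrightarrow\Phi_{n,t}(M)
\]
is natural in $M$ and bijective for $M=Y$. So it is an isomorphism of $R$-$D$-bimodules for every $R$-object $M$ in $\add(Y)$. Taking the alternating sum over $n$ and $t$ gives \eqref{e:chain-rule}.

For $R=D$ and $M=X$ the formula reads $[D]=\chi_Y(X)\chi_X(Y)$. Exchanging the two collections gives $[E]=\chi_X(Y)\chi_Y(X)$.
\end{proof}

\section{Rigidity of virtual Morita equivalences}\label{s:rigidity}

In this section we extract isomorphisms of division algebras from a virtual Morita equivalence. We fix a prime $p$, and all algebras are finite-dimensional.

\subsection{Reduction modulo $p$}

\begin{lemma}\label{l:mod-p}
Let $D=\prod_iD_i$ and $E=\prod_jE_j$ be basic, and let $u\in G(E,D)$ be a virtual Morita equivalence. Assume that all $D_i$ and $E_j$ have $p$-power index, and that their centres embed into a normal extension $L/k$ of $p$-power degree. Let $a^0$ be the matrix obtained from $a(u)$ by replacing the $(j,i)$-entry by zero whenever $E_j\not\cong D_i$. Then $a^0$ is invertible modulo $p$. In particular, $D\cong E$.
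\end{lemma}

\begin{proof}
A simple quotient of $E_j\ten_kD_i^{op}$ has the form
\[
(E_j\ten_{Z(E_j)}K)\ten_K(D_i^{op}\ten_{Z(D_i)}K),
\]
where $K$ is a compositum of the two centres. As $L/k$ is normal, $K$ embeds into $L$. So this simple algebra has $p$-power dimension over $k$, and hence so does its simple module. Thus every simple $E_j$-$D_i$-bimodule has $p$-power dimension over $D_i$. If this dimension is $1$, the bimodule yields an embedding $E_j\to D_i$. It follows that $E_j$ embeds into $D_i$ whenever $a(u)_{ji}$ is prime to $p$.

Suppose that the term of $\det a(u)$ indexed by a permutation $\pi$ is prime to $p$. Then $E_j$ embeds into $D_{\pi(j)}$ for all $j$. By Lemma~\ref{l:numerical} the products of the dimensions agree, so all these embeddings are isomorphisms. Therefore $\det a^0\equiv\det a(u)=\pm1\pmod p$. A non-zero term of $\det a^0$ gives an isomorphism $D\cong E$.
\end{proof}

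\subsection{Descent}
We use Glauberman's lemma \cite[Lemma 3.24]{Isaacs08} in the following form. Let $H$ be a finite group of order prime to $p$ which acts on a finite $p$-group $Q$, and compatibly on a non-empty transitive $Q$-set $T$. Then $H$ has a fixed point in $T$.

\begin{lemma}\label{l:descent}
Let $k'/k_0$ be a finite Galois extension of degree prime to $p$. Let $\Delta$ and $\Delta'$ be division $k_0$-algebras of $p$-power dimension. If $\Delta\ten_{k_0}k'\cong\Delta'\ten_{k_0}k'$ over $k'$, then $\Delta\cong\Delta'$ over $k_0$.
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be the centres of $\Delta$ and $\Delta'$. As the degrees are coprime, $K=Z\ten_{k_0}k'$ and $K'=Z'\ten_{k_0}k'$ are fields. Let $T$ be the set of $k'$-isomorphisms $K\to K'$ which carry the Brauer class of $\Delta\ten_{k_0}k'$ to that of $\Delta'\ten_{k_0}k'$. It is non-empty by assumption. The group $Q$ of $k'$-automorphisms of $K'$ fixing the latter class acts transitively on $T$. Its order divides $[K':k']$, so $Q$ is a $p$-group.

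The group $\Gal(k'/k_0)$ acts compatibly on $Q$ and $T$ by conjugation. By Glauberman's lemma it fixes an element of $T$, which descends to a $k_0$-isomorphism $Z\to Z'$. Identify $Z$ with $Z'$ in this way. The class $[\Delta]-[\Delta']\in\Br(Z)$ has $p$-power order and is split by an extension of degree prime to $p$. So it vanishes, and $\Delta\cong\Delta'$.
\end{proof}

\begin{lemma}\label{l:cyclic}
Let $C$ be a finite cyclic group of order prime to $p$. Two finite $C$-sets with isomorphic permutation modules over $\mathbb{F}_p$ are isomorphic.
\end{lemma}

\begin{proof}
Let $n_d$ be the number of orbits of size $d$ in a $C$-set. A generator of $C$ has characteristic polynomial $\prod_d(x^d-1)^{n_d}$ on the permutation module. For $e$ dividing $|C|$, a primitive $e$-th root of unity in $\overline{\mathbb{F}}_p$ is a root of multiplicity $\sum_{e\mid d}n_d$. These sums determine the $n_d$.
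\end{proof}

\subsection{The rigidity statement}

\begin{proposition}\label{p:rigidity}
Let $D$ and $E$ be basic and virtually Morita equivalent. If the simple factors of $D$ satisfy \emph{(H1)} and \emph{(H2)}, then $D\cong E$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:numerical} and Corollary~\ref{c:centres} (b), the simple factors of $E$ satisfy (H1) and (H2) with the same $L$ and $k'$. Replacing $k'$ by its largest subextension of degree prime to $p$, we may assume that $C=\Gal(k'/k)$ has order prime to $p$. Let $u\in G(E,D)$ be a virtual Morita equivalence.

\smallskip
Step 1: We extend scalars to $k'$. The algebra $D_{k'}=D\ten_kk'$ is semi-simple. Each of its simple factors arises from a division algebra of $p$-power index by an extension of the centre of degree prime to $p$. So it is a division algebra of $p$-power index. Its centre embeds into $L$ over $k'$, because $L/k$ is normal. The same holds for $E_{k'}$. Write
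\[
D_{k'}=\prod_{i\in I}\Delta_i,\qquad E_{k'}=\prod_{j\in J}\Delta_j
\]
with disjoint index sets $I$ and $J$. Lemma~\ref{l:mod-p}, applied to $u_{k'}$ over $k'$, gives a $J\times I$ matrix $a^0$ which is invertible modulo $p$.

\smallskip
Step 2: We match the factors equivariantly. The group $C$ permutes $I$ and $J$, and $\sigma\in C$ induces a $\sigma$-semilinear isomorphism $\Delta_l\to\Delta_{\sigma l}$ for each $l\in I\cup J$. Hence the equivalence relation on $I\cup J$ given by $k'$-isomorphism of the $\Delta_l$ is $C$-invariant. For an $E$-$D$-bimodule $U$, the map $1\ten\sigma$ carries $(U\ten_kk')_{ji}$ bijectively onto $(U\ten_kk')_{\sigma j,\sigma i}$, compatibly with these isomorphisms. So $a(u_{k'})$ is $C$-invariant, and therefore so is $a^0$.

Let $\tau\subseteq I\cup J$ be an equivalence class, with stabiliser $C_\tau$. The matrix $a^0$ is block diagonal with respect to the equivalence classes. Its block at $\tau$ gives an isomorphism
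\[
\mathbb{F}_p[\tau\cap J]\cong\mathbb{F}_p[\tau\cap I]
\]
of $C_\tau$-modules. By Lemma~\ref{l:cyclic}, the $C_\tau$-sets $\tau\cap J$ and $\tau\cap I$ are isomorphic. Choose such an isomorphism for one class in each $C$-orbit of classes, and translate it by $C$. We obtain a $C$-equivariant bijection $\pi\colon J\to I$ with $\Delta_j\cong\Delta_{\pi(j)}$ over $k'$ for all $j$.

\smallskip
Step 3: We descend to $k$. The simple factors of $E$ correspond to the $C$-orbits in $J$. If $j\in J$ has stabiliser $H$, the corresponding factor is isomorphic to the algebra of invariants $\Delta_j^H$. With $k_0=(k')^H$, Galois descent gives $\Delta_j\cong\Delta_j^H\ten_{k_0}k'$. In particular, $\Delta_j^H$ has $p$-power dimension over $k_0$. The same applies to $D$ and $\pi(j)$, whose stabiliser is also $H$. By Lemma~\ref{l:descent} we have $\Delta_j^H\cong\Delta_{\pi(j)}^H$. Taking the product over the orbits gives $E\cong D$.
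\end{proof}

\section{Comparing two simple-minded collections}\label{s:main}

In this section we prove the two theorems and describe the limit of the method.

\subsection{Main results}
Keep the notation of Theorem~\ref{t:main-2}. Since $Y_j\neq0$, some $\Phi_{n,t}(Y_j)$ is non-zero. It is finite-dimensional because $D$ is, and the division algebra $E_j$ acts on it. So $E$ is finite-dimensional. By Proposition~\ref{p:chain-rule}, the algebras $D$ and $E$ are virtually Morita equivalent, and in particular $r=s$.

\begin{proof}[Proof of Theorem~\ref{t:main-1}]
The first assertion follows from Proposition~\ref{p:rigidity}. For an elementary collection take $L=k$ and any $p$. Over a finite field, finite-dimensional division algebras are commutative and finite extensions are cyclic, so we may take $L=k'$ and any $p$. Real closed and separably closed fields are $p$-special for a suitable $p$. Over a $p$-special field (H2) holds with $k'=k$, and (H1) holds because the index of a division algebra is the degree of a maximal subfield over its centre.
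\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main-2}]
(a) By Lemma~\ref{l:base-change}, the basic algebras of $D_F$ and $E_F$ are virtually Morita equivalent over $F$. As $F$ is $p$-special, they are isomorphic by Lemma~\ref{l:mod-p}.

(b) This is Lemma~\ref{l:numerical}.

(c) The first assertion is Corollary~\ref{c:centres} (b) with $L=k$. By \cite[Proposition 101.16]{EKM08}, there is a $p$-special algebraic extension $F/k$ whose finite subextensions all have degree prime to $p$. The map $\Br(k)\to\Br(F)$ is injective on the $p$-primary part and annihilates the other primary parts. Now apply (a).
\end{proof}

Let $A$ be a non-positive dg algebra with $H^0(A)$ finite-dimensional, and let $\cd_{fd}(A)$ be the derived category of dg modules with finite-dimensional total cohomology. The simple $H^0(A)$-modules form a simple-minded collection in $\cd_{fd}(A)$, with the same endomorphism algebras as over $H^0(A)$; see \cite[Section 4.1]{SuYang19}. This gives the following corollary, which applies in particular to finite-dimensional algebras.

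\begin{corollary}
Let $A$ and $B$ be non-positive dg algebras with $H^0(A)$ and $H^0(B)$ finite-dimensional, and assume that $\cd_{fd}(A)$ and $\cd_{fd}(B)$ are triangle equivalent. If the endomorphism algebras of the simple $H^0(A)$-modules satisfy \emph{(H1)} and \emph{(H2)}, then $H^0(A)/\rad H^0(A)$ and $H^0(B)/\rad H^0(B)$ are Morita equivalent.
\end{corollary}

Theorem~\ref{t:main-1} also proves the hypothesis stated in \cite[Section 5.2]{SuYang19}. As explained in \cite[Section 5.3]{SuYang19}, the ground field in \cite[Theorem 1.2]{SuYang19} is taken algebraically closed only so that every simple-minded collection is elementary. That assumption can therefore be replaced by the assumption that $H^0(A)/\rad H^0(A)$ is split.

\subsection{The remaining case}\label{ss:limit}
Proposition~\ref{p:rigidity} fails without (H1), as the following instance of a relation of Tabuada and Van den Bergh \cite{TabuadaVandenBergh16} shows. Let $Q$ and $B$ be central division algebras of index $2$ and $3$, and put
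\[
D=Q\times B,\qquad E=k\times(Q\ten_kB).
\]
For central division algebras $\Delta$ and $\Delta'$, the map
\[
[U]\longmapsto\frac{\dim_kU}{\ind\Delta'\cdot\ind\Delta}
\]
identifies $G(\Delta',\Delta)$ with the ideal of $\Z$ generated by the index of the Brauer class of $\Delta'\ten_k\Delta^{op}$, and it is compatible with products. In these coordinates the mutually inverse matrices
\[
\begin{pmatrix}2&3\\3&4\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-4&3\\3&-2\end{pmatrix}
\]
belong to $G(E,D)$ and $G(D,E)$, respectively. So $D$ and $E$ are virtually Morita equivalent but not isomorphic. We do not know whether they arise from two simple-minded collections in one triangulated category.

\end{document}
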